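\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}

\begin{document}
\title{Global regularity and flocking for the Euler alignment system with arbitrary non-integrable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the periodic Euler alignment system in one dimension. An and Ryzhik conjectured that smooth solutions without vacuum exist globally whenever the interaction kernel is non-negative and not integrable, and proved this for a class of regular monotone kernels. We prove the conjecture for all kernels for which the equations make sense. The solutions are smooth uniformly in time and converge exponentially to a traveling wave, even if the interaction has short range. The proof combines a bound on the total variation of the logarithm of the density, a barrier argument for a monotone function that dominates its increments, and a weighted energy estimate.
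\end{abstract}

\section{Introduction}

\subsubsection*{The Euler alignment system}

In the Cucker--Smale model \cite{CS},
\[
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\psi(x_i-x_j)(v_j-v_i),
\]
each agent adjusts its velocity towards those of the others, at a rate set by an even kernel $\psi\ge0$. A large flock with a single velocity at each point is described by the Euler alignment system
\begin{align}
&\d_t\rho+\d_x(\rho u)=0,\label{e1}\\
&\d_tu+u\d_xu=\mathrm{p.v.}\int_\R\psi(z)[u(t,x+z)-u(t,x)]\rho(t,x+z)\,dz.\label{e2}
\end{align}
A basic question is how much alignment is needed to prevent shocks. For Lipschitz kernels, the solution stays smooth exactly when $u_0'+\psi*\rho_0\ge0$, see \cite{CCTT}. The strict form of this inequality is sufficient for every integrable kernel \cite{BL,Tan20}. If $\psi$ is not integrable and $\rho_0>0$, then $\psi*\rho_0$ is infinite. This led An and Ryzhik \cite{AR} to conjecture that non-integrability of $\psi$ alone guarantees global regularity.

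The known cases of the conjecture all require a kernel of a rather rigid shape. The kernels $|z|^{-1-\alpha}$, $0<\alpha<2$, were treated in \cite{DKRT,ST1,ST2,ST3}. Regular kernels comparable to such a power were treated in \cite{KT,MTX}; the second paper also allows $\psi$ to be negative away from the origin. An and Ryzhik considered decreasing kernels that lie between constant multiples of $|z|^{-1+\alpha}$ and $|z|^{-1-\alpha}$ near the origin, for every $\alpha>0$. They assumed, in addition, a doubling condition, a H\"ormander--Mikhlin condition, and two monotonicity conditions involving $\int_r^\infty\psi$. The recent theory of unidirectional flows in higher dimensions \cite{TX} concerns the power kernels.

As for the long time behavior, exponential convergence to a traveling wave is proved in \cite{ST2,ST3} for kernels that are bounded below on the torus. For short range kernels, the obstacle has been the lack of a time-independent lower bound on the density, see the discussion in \cite{LS}. The alignment rate obtained for such kernels in \cite{DS} is slower than exponential.

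\subsubsection*{The main results}

We work on $\T=\R/2\pi\Z$, with initial conditions $\rho_0,u_0\in C^\infty(\T)$ such that $\rho_0>0$. We set
\[
M=\int_\T\rho_0\,dx,\qquad \bar u=\frac1M\int_\T\rho_0u_0\,dx .
\]
The kernel is a measurable function such that
\begin{equation}\label{levy}
\psi(z)=\psi(-z)\ge0,\qquad \int_\R\min(1,z^2)\,\psi(z)\,dz<\infty .
\end{equation}
The last condition is what makes the right side of \eqref{e2} finite for smooth periodic functions.

\begin{thm}\label{main}
Assume \eqref{levy} and $\int_\R\psi=\infty$. Then \eqref{e1}--\eqref{e2} has a unique global smooth solution. There are constants $\rho_*,\rho^*,\kappa>0$ and a function $\rho_\infty\in C^\infty(\T)$ such that $\rho_*\le\rho(t,x)\le\rho^*$ for all $t\ge0$ and $x\in\T$, and, for every $k\ge0$,
\begin{equation}\label{flock}
\|u(t,\cdot)-\bar u\|_{C^k}+\|\rho(t,\cdot)-\rho_\infty(\cdot-\bar ut)\|_{C^k}\le C_ke^{-\kappa t}.
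\end{equation}
\end{thm}

The kernel need not be monotone, continuous or doubling. It may oscillate between different powers, have arbitrarily small support, and vanish on intervals that accumulate at the origin. The positivity of $\rho_0$ cannot be dropped, even for the power kernels \cite{AC,Tan19}. Neither can the non-integrability, as the next result shows.

\begin{thm}\label{integrable}
Assume \eqref{levy} and $0<\int_\R\psi<\infty$. The conclusions of Theorem~\ref{main} hold if and only if $u_0'+\psi*\rho_0>0$ on $\T$. If this function is negative at some point, the solution blows up in a finite time.
\end{thm}

The global existence and the blow-up in Theorem~\ref{integrable} are known \cite{BL,CCTT,Tan20}. What is added is the uniform regularity and \eqref{flock}, with no lower bound on the kernel. We can also allow misalignment. For smooth data, the following contains the global existence theorem of \cite{MTX}.

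\begin{thm}\label{signed}
Let $\psi=\psi^+-\psi^-$, where $\psi^\pm$ satisfy \eqref{levy}, $\int_\R\psi^+=\infty$ and $\int_\R\psi^-<\infty$. Then \eqref{e1}--\eqref{e2} has a unique global smooth solution.
\end{thm}

Let us describe the proof of Theorem~\ref{main}. The density satisfies a transport equation with a nonlocal diffusion. In \cite{AR}, a modulus of continuity is obtained from a regularity theory for linear equations of this type, and is then improved by a nonlinear maximum principle. Both steps use the shape of $\psi$. An irregular kernel may fail to see, from a given point, the very oscillations of $\rho$ that generate the velocity there.

We observe instead that $q=\d_x\log\rho$ solves a Fokker--Planck equation, and hence is bounded in $L^1$. We dominate $|q|$ by a positive solution of a similar equation, and take its primitive $V$ in the mass coordinate. Since $V$ is monotone, its increment over a jump of length $z$ controls the oscillation of $\rho$ along the whole jump. This gives a differential inequality for each $z$ separately, so the shape of $\psi$ plays no role. A barrier argument in the spirit of \cite{AR,KM,Sil} then shows that $V$, and therefore $\rho$, cannot develop a jump. Once $\rho$ has small oscillation on short intervals, an energy estimate with a weight of the Bernstein type controls $\rho_x$, again for each $z$ separately. The higher derivatives follow by induction.

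We write $\|\cdot\|_p$ for the norm in $L^p(\T)$, and set $D_t=\d_t+u\d_x$, $\delta_zf(x)=f(x+z)-f(x)$ and $f^{(j)}=\d_x^jf$. Unless stated otherwise, constants may depend on $\psi$, $\rho_0$ and $u_0$, and $C$ may change from line to line.

\section{Preliminaries}

\subsection{A reformulation and an approximation}

Replacing $\psi$ by $\sum_j\psi(\cdot+2\pi j)$ restricted to $[-\pi,\pi]$ changes neither the system nor the hypotheses. We therefore assume that $\psi$ is supported in $[-\pi,\pi]$ and $\int z^2\psi<\infty$. Let
\[
\cL f(x)=\int_0^\pi\psi(z)[2f(x)-f(x+z)-f(x-z)]\,dz,
\]
and
\[
\cE(f,g)=\int_\T f\,\cL g\,dx=\frac12\int_{-\pi}^\pi\int_\T\psi(z)\,\delta_zf\,\delta_zg\,dx\,dz,\qquad \cE(f)=\cE(f,f).
\]
Note that $\|\cL f\|_\infty\le C\|f''\|_\infty$. A smooth solution conserves $\int\rho$ and $\int\rho u$, keeps $\rho$ positive, and obeys the maximum principle $\|u(t)\|_\infty\le\|u_0\|_\infty$.

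The right side of \eqref{e2} equals $u\cL\rho-\cL(\rho u)$. Subtracting $\cL$ of \eqref{e1} from the derivative of \eqref{e2} gives the conservation law of \cite{CCTT,DKRT,ST1}:
\begin{equation}\label{G}
\d_tG+\d_x(uG)=0,\qquad G=u_x-\cL\rho .
\end{equation}
As in \cite{DKRT,ST1}, it follows that $F=G/\rho$ and $F_j=(\rho^{-1}\d_x)^jF$ satisfy $D_tF=D_tF_j=0$. The density solves
\begin{equation}\label{rho}
D_t\rho=-\rho\,\cL\rho-\rho\,G .
\end{equation}

If the kernel is integrable, of any sign, then $\cL$ is bounded on every $W^{k,p}$. The system is then equivalent to the two continuity equations for $\rho$ and $G$, with $u$ recovered from \eqref{G} and the momentum. The velocity is one derivative smoother than the unknowns, so the standard local theory applies: there is a local smooth solution, which can be continued as long as $\rho$ and $G$ stay bounded (see \cite{BL,Tan20}).

We now take $\psi$ as in Theorem~\ref{main}, and set
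\[
\psi_n=\min(\psi,n),\qquad n\ge1,
\]
so that $\|\psi_n\|_1\to\infty$. \emph{From here to the end of Section~\ref{sec-energy}, $(\rho,u)$ is the solution with the kernel $\psi_n$ and the data $(\rho_0,u_0)$, and $\cL$, $\cE$, $G$ refer to $\psi_n$. Each statement is made for all sufficiently large $n$, with constants independent of $n$ and $t$.}

The initial values of $F$ and of each $F_j$ are bounded uniformly in $n$, so these functions stay bounded. We fix $\Lambda$ such that $|F|\le\Lambda$. Then
\begin{equation}\label{G0}
\|G\|_\infty\le\Lambda\|\rho\|_\infty .
\end{equation}
As soon as $\rho$ is known to be bounded, we also have
\begin{equation}\label{G1}
\|G_x\|_p\le\Lambda\|\rho_x\|_p+C,\qquad
\|\rho^{(j)}G^{(k-j)}\|_2\le C_k(1+\|\rho^{(k)}\|_2),\quad 0\le j\le k .
\end{equation}
The first bound follows from $G_x=F\rho_x+\rho^2F_1$. For the second, note that $\rho^{(j)}G^{(k-j)}$ is a sum of products of derivatives of $\rho$, of total order at most $k$, with bounded coefficients. It then suffices to use H\"older's inequality and the Gagliardo--Nirenberg inequality
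\begin{equation}\label{GN}
\|\rho^{(i)}\|_{2k/i}\le C\|\rho\|_\infty^{1-i/k}\|\rho^{(k)}\|_2^{i/k},\qquad 1\le i\le k.
\end{equation}

\subsection{Two properties of the dissipation}

\begin{lemma}\label{symbol}
(i) There is $\lambda>0$, depending only on $\psi_1$, such that $\cE(f)\ge\lambda\|f-\langle f\rangle\|_2^2$, where $\langle f\rangle$ is the mean of $f$.

(ii) For any $L>0$ and $k\ge1$, we have $\cE(\rho^{(k)})\ge L\|\rho^{(k)}\|_2^2-C_{k,L}$ if $n$ is large enough.
\end{lemma}
\begin{proof}
The symbol of $\cL$ is $A_n(\xi)=\int\psi_n(z)(1-\cos\xi z)\,dz$. It is non-decreasing in $n$ and positive for $\xi\ne0$. By the Riemann--Lebesgue lemma, it tends to $\|\psi_n\|_1$ as $|\xi|\to\infty$. This gives (i). For (ii), fix $N$ with $\|\psi_N\|_1>L$. Then $A_n(\xi)\ge L$ for all $n\ge N$ and all $\xi$ outside a fixed finite set, while the Fourier coefficients of $\rho$ are bounded by $M$.
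\end{proof}

\subsection{Bounds on the density}

We fix $N$ such that $\|\psi_N\|_1\ge\Lambda+2$, and take $n\ge N$.

\begin{proposition}\label{bounds}
The solution is global, and $\rho_*\le\rho\le\rho^*$ with some constants $\rho_*>0$ and $\rho^*\ge1$.
\end{proposition}
\begin{proof}
For the upper bound we truncate the kernel, as in \cite{BL}. At a maximum point of $\rho(t,\cdot)$,
\begin{equation}\label{atmax}
\cL\rho(x)\ge\int\psi_N(z)[\rho(x)-\rho(x+z)]\,dz\ge\|\psi_N\|_1\rho(x)-NM .
\end{equation}
By \eqref{rho} and \eqref{G0}, we have $\d_t\rho\le-\rho(2\rho-NM)$ at that point. Hence $\rho\le\rho^*:=\max(1,\|\rho_0\|_\infty,NM)$, and the solution is global.

The proof of the lower bound uses only that $\rho\le\rho^*$, that $|F|\le\Lambda$, and that the kernel is at least $\psi_1$. We have
\begin{equation}\label{inv}
\frac d{dt}\int_\T\frac{dx}\rho=2\int_\T\frac{u_x}\rho\,dx\le4\pi\Lambda-\mathcal D,\qquad
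\mathcal D=\iint\psi_n(z)\frac{(\delta_z\rho)^2}{\rho(x)\rho(x+z)}\,dx\,dz .
\end{equation}
Consider a time when $\mathcal D\le4\pi\Lambda$. Since $(a-b)^2/(ab)\ge(\log a-\log b)^2$, Lemma~\ref{symbol}(i) gives $\|\log\rho-c\|_2\le C$, where $c=\langle\log\rho\rangle$. We have $\rho\ge M/(4\pi)$ on a set of measure at least $M/(2\rho^*)$, so $c\ge-C$. Jensen's inequality for the bounded probability density $\varphi=\psi_1/\|\psi_1\|_1$ now gives, at every point,
\[
\varphi*\rho\ge\exp(\varphi*\log\rho)\ge\exp\big(c-\|\varphi\|_2\|\log\rho-c\|_2\big)\ge1/C .
\]
Using $(a-b)^2/(ab)\ge b/a-2$, we find
\[
4\pi\Lambda\ge\mathcal D\ge\int_\T\frac{\psi_1*\rho}\rho\,dx-4\pi\|\psi_1\|_1\ge\frac1C\int_\T\frac{dx}\rho-C .
\]
Thus $\int\rho^{-1}$ is bounded by a fixed constant whenever $\mathcal D\le4\pi\Lambda$. At all other times it decreases, by \eqref{inv}. It is therefore bounded for all $t$, and the Cauchy--Schwarz inequality yields
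\[
\psi_1*\rho\ge\Big(\int\sqrt{\psi_1}\,dz\Big)^2\Big(\int_\T\frac{dx}\rho\Big)^{-1}\ge c_0>0 .
\]
At a minimum point of $\rho(t,\cdot)$ we have $-\cL\rho\ge\psi_1*\rho-\|\psi_1\|_1\rho$. Hence $\d_t\rho\ge\rho\,[c_0-(\|\psi_1\|_1+\Lambda)\rho]$ there, and the lower bound follows.
\end{proof}

Dividing \eqref{rho} by $\rho$ and differentiating, we see that $q=\d_x\log\rho$ solves
\begin{equation}\label{q}
\d_tq+\d_x(uq)+\cL(\rho q)=-G_x .
\end{equation}

\begin{proposition}\label{BV}
We have $\|q(t)\|_1\le C$ for all $t\ge0$.
\end{proposition}
\begin{proof}
We argue as in Kato's inequality. Let $s=\operatorname{sgn}q=\operatorname{sgn}\rho_x$. For each $z$, the integral $\int_\T s(x)[\rho_x(x)-\rho_x(x+z)]\,dx$ is non-negative. We may thus replace $\psi_n$ by $\psi_N$ to get
\[
\int_\T s\,\cL\rho_x\,dx\ge\|\psi_N\|_1\|\rho_x\|_1-\|\psi_N*\rho_x\|_1 .
\]
Choose $\varphi\in C^\infty(\T)$ with $\|\psi_N-\varphi\|_1\le1$. Then $\|\psi_N*\rho_x\|_1\le\|\rho_x\|_1+M\|\varphi'\|_1$. Multiplying \eqref{q} by $s$, integrating, and using \eqref{G1}, we obtain for almost every $t$
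\[
\frac d{dt}\|q\|_1\le-(\|\psi_N\|_1-1-\Lambda)\|\rho_x\|_1+C\le-\rho_*\|q\|_1+C.\qedhere
\]
\end{proof}

\section{The continuity of the density}\label{sec-cont}

This section contains the main step of the proof.

\begin{proposition}\label{cont}
For every $\eps>0$ there are $r_\eps>0$ and $n_\eps$ such that $|\rho(t,x)-\rho(t,x')|\le\eps$ whenever $n\ge n_\eps$, $t\ge0$ and $|x-x'|\le r_\eps$.
\end{proposition}

\subsection{A monotone majorant}

Fix $t_0\ge0$. All times in this subsection and the next belong to $[t_0,t_0+1]$. Let $\mu$ be the periodic solution of the linear problem
\begin{equation}\label{mu}
\d_t\mu+\d_x(u\mu)+\cL(\rho\mu)=S:=\sqrt{1+G_x^2},\qquad \mu(t_0)=\sqrt{1+q(t_0)^2}.
\end{equation}
Along the characteristics, it reads
\[
D_t\mu=-(u_x+\|\psi_n\|_1\rho)\mu+\psi_n*(\rho\mu)+S.
\]
Picard iteration of the Duhamel formula gives a unique smooth solution, and shows that positive data and sources produce positive solutions. We apply this to $\mu\pm q$, and use \eqref{G1} and Proposition~\ref{BV}. This gives, with $B$ independent of $t_0$ and $n$,
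\begin{equation}\label{B}
|q|<\mu,\qquad 2\pi\le\int_\T\mu\,dx\le B,\qquad \int_\T S\,dx\le B .
\end{equation}

Next, fix any particle trajectory $X(t,0)$, and define the mass coordinate $m\in\R$ by
\[
\int_{X(t,0)}^{X(t,m)}\rho(t,x)\,dx=m.
\]
By \eqref{e1}, we have $\d_tX=u(t,X)$ for every $m$. For $x=X(t,m)$ and $0<z\le\pi$, let $I_+=[x,x+z]$ and $I_-=[x-z,x]$, and set
\[
\ell_\pm=\int_{I_\pm}\rho,\qquad V_\pm=\int_{I_\pm}\mu,\qquad a_\pm=\frac1{V_\pm}\int_{I_\pm}\rho\mu,\qquad J(t,m,z)=a_+V_+-a_-V_- .
\]
Both $a_\pm$ and $\ell_\pm/z$ are averages of $\rho$, so they lie in $[\rho_*,\rho^*]$. We define
\[
V(t,m)=\int_{X(t,0)}^{X(t,m)}\mu(t,x)\,dx+\int_{t_0}^t\int_0^\pi\psi_n(z)J(t',0,z)\,dz\,dt' .
\]
This function is increasing in $m$, and
\begin{equation}\label{Vper}
V_\pm=\pm[V(t,m\pm\ell_\pm)-V(t,m)],\qquad 2\pi\le V(t,m+M)-V(t,m)\le B .
\end{equation}
The $x$-derivative of $\int_0^\pi\psi_nJ\,dz$ is $-\cL(\rho\mu)$. Hence \eqref{mu} gives
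\begin{equation}\label{Veq}
\d_tV=\int_0^\pi\psi_nJ\,dz+\int_{X(t,0)}^{X(t,m)}S\,dx\ \ge\ \int_0^\pi\psi_nJ\,dz-B\qquad\text{for }m\ge-M .
\end{equation}
The reflection $(x,u)\to(-x,-u)$ preserves the system and all the bounds above, and turns $V(t,m)$ into $-V(t,-m)$. Each lower bound on $V$ below thus has a mirror image, which is an upper bound.

The next lemma compares $J$ with the deviation of $V$ from its tangent line.

\begin{lemma}\label{point}
Let $p=\d_mV(t,m)$, $E_\pm=V(t,m\pm\ell_\pm)-V(t,m)\mp p\ell_\pm$ and $C_0=2(\rho^*)^2$. We always have $J\ge-\rho^*B$. If $2C_0pz\le\rho_*$, then
\begin{equation}\label{J}
J\ge b_+E_++b_-E_--2C_0\rho^*p^2z^2,\qquad\text{with some } b_\pm\in[\rho_*/2,2\rho^*].
\end{equation}
\end{lemma}
\begin{proof}
The first claim holds because $V_-\le B$. Since $|q|\le\mu$, the oscillation of $\rho$ on $I_-\cup I_+$ is at most $\rho^*(V_++V_-)$. The numbers $a_\pm\ell_\pm/z$ lie between the minimum and the maximum of $\rho^2$ on this interval, so
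\[
|a_+\ell_+-a_-\ell_-|\le C_0z(V_++V_-).
\]
As $V_\pm=p\ell_\pm\pm E_\pm$ and $p\ge0$, we get
\begin{align*}
J&=p(a_+\ell_+-a_-\ell_-)+a_+E_++a_-E_-\\
&\ge-C_0pz\,[p(\ell_++\ell_-)+E_+-E_-]+a_+E_++a_-E_- .
\end{align*}
This gives \eqref{J} with $b_\pm=a_\pm\mp C_0pz$.
\end{proof}

\subsection{Two barrier estimates}

The first estimate says that $V$ changes slowly at a fixed scale.

\begin{lemma}\label{slow}
For each $R\in(0,M/4]$ there is $C_R$ such that
\[
V(t,-R)\ge V(s,-2R)-C_R(t-s)\qquad\text{for } s\le t.
\]
\end{lemma}
\begin{proof}
Let $K=B(R^{-2}+(RM)^{-1})$. By \eqref{Vper} and monotonicity, at every time,
\begin{equation}\label{far}
V(t,-R)-V(t,m)\le B\Big(1+\frac{|m+R|}M\Big)<K(m+R)^2\qquad\text{for }m<-2R .
\end{equation}
For $\eps>0$, consider the barrier
\[
\beta(t,m)=V(s,-2R)-K(m+R)^2-C_R(t-s)-\eps .
\]
We have $V>\beta$ at the time $s$, by \eqref{far} and monotonicity. Also, $V-\beta\to+\infty$ as $|m|\to\infty$, uniformly in time. Suppose that there is a first contact point $(t,m)$.

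Then $V(t,-R)-V(t,m)\ge K(m+R)^2$, so $m\ge-2R$ by \eqref{far}. Hence $p=-2K(m+R)\le2KR$. Moreover, $E_\pm\ge-K\ell_\pm^2$. We use \eqref{J} for $z\le\rho_*/(4C_0KR)$, and $J\ge-\rho^*B$ for larger $z$. In both cases $J\ge-C(R)z^2$, so \eqref{Veq} gives
\[
\d_tV\ge-C(R)\int_0^\pi z^2\psi\,dz-B.
\]
For large $C_R$, this contradicts $\d_tV\le\d_t\beta=-C_R$. Thus $V>\beta$. It remains to set $m=-R$ and let $\eps\to0$.
\end{proof}

The second estimate says that an increment of $V$ spreads over a small distance $r$ in the time $1/h_n(r)$, where
\[
h_n(r)=\int_0^\pi\psi_n(z)\min(1,z^2/r^2)\,dz .
\]
This is the usual time scale for a L\'evy process \cite{Pruitt}. By monotone convergence,
\begin{equation}\label{h}
\lim_{r\to0}\lim_{n\to\infty}h_n(r)=\int_0^\pi\psi\,dz=\infty .
\end{equation}

\begin{lemma}\label{spread}
There are $\eta_0,\gamma\in(0,1)$, depending only on $\rho_*$ and $\rho^*$, such that the following holds after increasing $C_R$. Let $0<R\le M/4$, $0<r\le R/(2\rho^*)$, $0<\eta\le\eta_0$ and $h=h_n(r)$. If $V(s,0)\ge V(s,-2R)+\eta$, then
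\[
V(s+1/h,-r/2)\ge V(s,-2R)+\gamma\eta-C_R/h .
\]
\end{lemma}
\begin{proof}
In this proof, $c_i$ and $C_i$ depend only on $\rho_*$ and $\rho^*$. We use the non-decreasing profile
\[
\chi(y)=\frac{y_+^2}{1+y_+^2},\qquad y_+=\max(y,0).
\]
It is $C^1$, is convex on $(-\infty,1/2]$, and satisfies $\chi'\le\min(1,2\sqrt\chi)$ and $|\chi''|\le2$. Let $\Theta(y,w)=\chi(y+w)-\chi(y)-\chi'(y)w$. We claim that, for $y\ge0$ and $0\le w\le\rho^*$,
\begin{equation}\label{Theta}
\Theta(y,w)\ge(c_1-C_1\chi(y))w^2,\qquad \Theta(y,-w)\ge-C_1\chi(y)w^2 .
\end{equation}
Indeed, $\Theta(y,w)/w^2$ extends continuously to $[0,\infty)\times[0,\rho^*]$, and equals $1/(1+w^2)$ at $y=0$. So there are $c_1>0$ and $y_1\in(0,1/2)$ such that $\Theta(y,w)\ge c_1w^2$ for $0\le y\le y_1$. For such $y$, convexity gives $\Theta(y,-w)\ge0$. For $y\ge y_1$, we use $|\Theta(y,\pm w)|\le w^2$ and take $C_1=(1+c_1)/\chi(y_1)$.

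Let $\eta_0=\min(1/2,\rho_*/(2C_0))$. On the set where $s\le t\le s+1/h$ and $m\ge-R$, consider
\[
\beta(t,m)=V(s,-2R)-C'_R(t-s)-\eps+\alpha\chi(y),\qquad \alpha=\eta e^{-\omega h(t-s)},\quad y=\frac mr+h(t-s).
\]
Here $\eps>0$, and the constants $\omega>0$ and $C_R'\ge C_R$ will be chosen below. Where $y\le0$, we have $V>\beta$ by Lemma~\ref{slow} and monotonicity. Where $t=s$ and $y>0$, we have $V>\beta$ by the hypothesis. Also, $V-\beta\to+\infty$ as $m\to+\infty$, uniformly in time.

Suppose that there is a first contact point $(t,m)$. It has $y>0$, hence $m>-r\ge-R/2$, and $p=\alpha\chi'(y)/r$. Set $z_R=R/(2\rho^*)$. For $z\le z_R$, the points $m\pm\ell_\pm$ lie in $[-R,\infty)$, where $V(t,\cdot)\ge\beta(t,\cdot)$. We estimate $J$ in three ranges of $z$.

If $z\le r$, then $2C_0pz\le2C_0\eta_0\le\rho_*$, so \eqref{J} applies. We have
\[
E_\pm\ge\alpha\,\Theta(y,\pm\ell_\pm/r),\qquad p^2\le4\alpha\chi(y)/r^2.
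\]
Together with \eqref{Theta} and $\rho_*z\le\ell_\pm\le\rho^*z$, this gives
\[
J\ge\alpha(c_2-C_2\chi(y))\,z^2/r^2 .
\]
If $r<z\le z_R$, then $V_+\ge\alpha(\chi(\rho_*)-\chi(y))$ and $V_-\le\alpha\chi(y)$. After adjusting $c_2$ and $C_2$, we get
\[
J\ge\rho_*V_+-\rho^*V_-\ge\alpha(c_2-C_2\chi(y)).
\]
If $z>z_R$, we simply use
\[
J\ge-\rho^*B\ge\alpha(c_2-C_2\chi(y))-(\rho^*B+c_2).
\]
Inserting these bounds into \eqref{Veq}, we obtain
\[
\d_tV\ge\alpha h(c_2-C_2\chi(y))-C_R'',\qquad C_R''=B+(\rho^*B+c_2)\int_{z>z_R}\psi\,dz .
\]
On the other hand, $\chi'\le2\sqrt\chi\le c_2+\chi/c_2$. Choosing $\omega=C_2+1/c_2$, we find
\[
\d_tV\le\d_t\beta=\alpha h(\chi'(y)-\omega\chi(y))-C_R'\le\alpha h(c_2-C_2\chi(y))-C_R' .
\]
This is a contradiction if $C'_R>C_R''$. Thus $V>\beta$. Taking $t=s+1/h$ and $m=-r/2$, and letting $\eps\to0$, proves the lemma with $\gamma=e^{-\omega}\chi(1/2)$.
\end{proof}

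\subsubsection*{The proof of Proposition~\ref{cont}}

Let $O(t,R)=V(t,R)-V(t,-R)$. By \eqref{B}, this bounds the oscillation of $\log\rho(t,\cdot)$ on the interval of radius $R/\rho^*$ around $X(t,0)$. The trajectory $X(\cdot,0)$ is arbitrary. So it suffices to find, for each $\eta\in(0,\eta_0]$, a radius $R$ such that $O(t,R)\le3\eta$ for all $t$ and all large $n$. We are free to choose $t_0$ depending on $t$.

Lemma~\ref{slow} and its mirror image give
\begin{equation}\label{O1}
O(t,R)\le O(s,2R)+2C_R(t-s).
\end{equation}
For $t_0=0$, the function $\mu(0)$ is bounded uniformly in $n$, so $O(0,2R)\le CR$. Hence there are $R'>0$ and $\tau\in(0,1)$ such that $O(t,R')\le3\eta$ for $0\le t\le\tau$.

For $t\ge\tau$, take $t_0=t-\tau$. Fix an integer $k\ge2B/(\gamma\eta)$, and set $R_0=M/4$. Given $R_j$ with $j<k$, use \eqref{h} to choose $r_j\le R_j/(2\rho^*)$ such that, for all large $n$,
\[
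\tau_j:=\frac1{h_n(r_j)}\le\min\Big(\frac\tau k,\frac{\gamma\eta}{4C_{R_j}}\Big),
\]
and set $R_{j+1}=r_j/4$. These radii do not depend on $n$, $t$ or the trajectory. We claim that
\begin{equation}\label{O2}
O(s+\tau_j,2R_{j+1})\le\max\Big(3\eta,\ O(s,2R_j)-\frac{\gamma\eta}2\Big).
\end{equation}
If $O(s,2R_j)<2\eta$, this follows from \eqref{O1}. Otherwise, $V(s,\cdot)$ increases by at least $\eta$ on $[-2R_j,0]$ or on $[0,2R_j]$. We apply Lemma~\ref{spread} on that side of the origin, and Lemma~\ref{slow} on the other side. The left side of \eqref{O2} is then at most $O(s,2R_j)-\gamma\eta+2C_{R_j}\tau_j$, which proves the claim.

We now apply \eqref{O2} for $j=0,\dots,k-1$, starting at the time $t-\sum_j\tau_j\ge t_0$. As $O(\cdot,2R_0)\le B$, we conclude that $O(t,2R_k)\le3\eta$. Thus $R=\min(R',2R_k)$ has the required property.\qed

\section{Global smooth solutions and flocking}

\subsection{The energy estimates}\label{sec-energy}

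Let $Y_k=\|\rho^{(k)}\|_2$ and $D_k=\cE(\rho^{(k)})$.

\begin{proposition}\label{energy}
For every $k\ge1$ there are $n_k$ and $C_k$ such that, for $n\ge n_k$ and $t\ge0$,
\[
Y_k(t)^2+\int_t^{t+1}D_k(s)\,ds\le C_k .
\]
\end{proposition}

The function $f=\rho^{(k)}$ satisfies
\begin{equation}\label{fk}
D_tf=-\sum_{j=0}^k\binom{k+1}j\rho^{(j)}\d_x^{k-j}u_x,\qquad u_x=\cL\rho+G .
\end{equation}
The case $k=1$ is the delicate one, and is the only place where Proposition~\ref{cont} is used.

\subsubsection*{The proof of Proposition~\ref{energy} for $k=1$}

Let $K\ge1$ be a constant, to be chosen in terms of $\rho_*$ and $\rho^*$ only. By Proposition~\ref{cont}, there is a fixed smooth mollifier $\phi$ such that, for large $n$,
\[
\tilde\rho=\phi*\rho\quad\text{and}\quad\sigma=\rho-\tilde\rho\quad\text{satisfy}\quad K|\sigma|\le1 .
\]
The functions $\tilde\rho_x$, $\cL\tilde\rho$ and $\d_t\tilde\rho=-\phi'*(\rho u)$ are bounded, by constants that depend on $K$. Hence, with $f=\rho_x$,
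\[
u_x=\cL\sigma+O(1),\qquad D_t\sigma=-\rho\cL\sigma+O(1),\qquad D_tf=-\rho\cL f-2f\cL\sigma+\mathcal R .
\]
Here the $O(1)$ terms are bounded in $L^\infty$, and $\|\mathcal R\|_2\le C(1+Y_1)$ by \eqref{G1}. We use the weight $W=1+K\sigma^2\in[1,2]$, and compute
\begin{align}
\frac d{dt}\int_\T Wf^2dx&=\int_\T\big[D_t(Wf^2)+u_xWf^2\big]dx\nonumber\\
&\le-\int_\T\big[2\rho Wf\,\cL f+(3W+2K\sigma\rho)f^2\,\cL\sigma\big]dx+C(1+Y_1^2)\nonumber\\
&=-\frac12\iint\psi_n(z)\,Q\,dx\,dz+C(1+Y_1^2).\label{weighted}
\end{align}
With $\delta=\delta_z$, the integrand is
\[
Q=2\,\delta(\rho Wf)\,\delta f+3\,\delta(Wf^2)\,\delta\sigma+2K\,\delta(\sigma\rho f^2)\,\delta\sigma .
\]
We estimate $Q$ pointwise. Set
\[
\Sigma=|f(x)|+|f(x+z)|,\qquad d=|\delta\sigma|+|\delta\tilde\rho|,\qquad P=\Sigma d\,|\delta f|+\Sigma^2d^2 .
\]
Note that $|\delta\rho|\le d$ and $|\delta(f^2)|\le\Sigma|\delta f|$. Also $|\delta W|\le2d$, because $K|\sigma|\le1$. Therefore
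\[
\delta(\rho Wf)\,\delta f\ge\rho_*(\delta f)^2-C_3P,\qquad |\delta(Wf^2)\,\delta\sigma|+|\delta(\rho f^2)\,\delta\sigma|\le C_3P,
\]
where $C_3$ depends only on $\rho_*$ and $\rho^*$. For the last term in $Q$, write $[g]=(g(x)+g(x+z))/2$. Since $[\rho f^2]\ge\rho_*\Sigma^2/4$ and $K|[\sigma]|\le1$, we have
\[
2K\,\delta(\sigma\rho f^2)\,\delta\sigma=2K[\rho f^2](\delta\sigma)^2+2K[\sigma]\,\delta(\rho f^2)\,\delta\sigma\ge\frac{K\rho_*}2\Sigma^2(\delta\sigma)^2-2C_3P .
\]
Adding these bounds and using Young's inequality, we obtain
\[
Q\ge\rho_*(\delta f)^2+\frac{K\rho_*}2\Sigma^2(\delta\sigma)^2-C_4\Sigma^2\big((\delta\sigma)^2+(\delta\tilde\rho)^2\big).
\]
The constant $C_4$ again depends only on $\rho_*$ and $\rho^*$, so we may take $K=\max(1,2C_4/\rho_*)$. As $|\delta\tilde\rho|\le C|z|$, this gives $Q\ge\rho_*(\delta f)^2-Cz^2\Sigma^2$, and \eqref{weighted} becomes
\[
\frac d{dt}\int_\T Wf^2dx+\rho_*D_1\le C(1+Y_1^2).
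\]
By Lemma~\ref{symbol}(ii), for large $n$ the right side is at most $\frac12\rho_*D_1-\int Wf^2dx+C$. Both bounds in the proposition follow.\qed

\subsubsection*{The proof of Proposition~\ref{energy} for $k\ge2$}

We use induction on $k$. Let $f=\rho^{(k)}$. We multiply \eqref{fk} by $f$ and integrate, using \eqref{G1} for the terms that contain $G$:
\[
\frac12\frac d{dt}Y_k^2\le-\sum_{j=0}^kc_j\,\cE(f\rho^{(j)},\rho^{(k-j)})+C(1+Y_k^2).
\]
Here $c_j=\binom{k+1}j$ for $j<k$, and $c_k=k+\frac12$. We split $\cE(f\rho^{(j)},\rho^{(k-j)})=T_j+T_j'$, where
\begin{align*}
T_j&=\frac12\iint\psi_n\,\rho^{(j)}(x+z)\,\delta_zf\,\delta_z\rho^{(k-j)}\,dx\,dz,\\
T_j'&=\frac12\iint\psi_n\,f(x)\,\delta_z\rho^{(j)}\,\delta_z\rho^{(k-j)}\,dx\,dz .
\end{align*}
Let $d_l(z)=\|\delta_z\rho^{(l)}\|_2$, so that $D_l=\frac12\int\psi_nd_l^2\,dz$. The function $\delta_z\rho^{(l)}$ has mean zero, hence
\begin{equation}\label{agmon}
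d_l\le d_{l+1},\qquad \|\delta_z\rho^{(l)}\|_\infty^2\le2d_ld_{l+1}.
\end{equation}
The dissipation comes from $T_0\ge\rho_*D_k$. For $j=1$, the bound on $Y_1$ and \eqref{agmon} give
\[
|T_1|\le C\int\psi_n\,d_k^{3/2}d_{k-1}^{1/2}\,dz\le CD_k^{3/4}D_{k-1}^{1/4}.
\]
For $j\ge2$, we have $\|\rho^{(j)}\|_2\le Y_k$ and $\|\delta_z\rho^{(k-j)}\|_\infty\le Cd_{k-1}$. Thus $|T_j|\le CY_k(D_{k-1}D_k)^{1/2}$.

The same bound holds for every $T_j'$, because
\[
\|\delta_z\rho^{(j)}\,\delta_z\rho^{(k-j)}\|_2\le Cd_{k-1}d_k,\qquad 0\le j\le k.
\]
Indeed, if $j=0$ or $j=k$, we use $\|\delta_z\rho\|_\infty\le Cd_1\le Cd_{k-1}$. Otherwise both factors have order at most $k-1$; one is bounded by $Cd_k$ in $L^\infty$, and the other by $d_{k-1}$ in $L^2$.

By Young's inequality, $Z=1+Y_k^2$ satisfies
\[
Z'+\rho_*D_k\le b(t)Z,\qquad b=C(1+D_{k-1}).
\]
The induction hypothesis gives a constant $b_*$ with $\int_t^{t+1}b\le b_*$ for all $t$. By Lemma~\ref{symbol}(ii), we have $\frac12\rho_*D_k\ge(b_*+1)Z-C$ for large $n$. Hence
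\[
Z'+\tfrac12\rho_*D_k\le(b-b_*-1)Z+C .
\]
Since $\int_s^t(b-b_*-1)\le b_*-(t-s)$, Gronwall's inequality shows that $Z$ is bounded. Integrating over $[t,t+1]$ then gives the bound on $D_k$.\qed

\subsection{The proofs of the main results}

\subsubsection*{The proof of Theorem~\ref{main}}

From now on, $\cL$ and $\cE$ refer to $\psi$, and we write $(\rho_n,u_n)$, $G_n$ and $\cL_n$ for the approximations.

\emph{Existence.} Fix $k\ge2$ and let $n\ge n_k$. By Proposition~\ref{energy} and \eqref{G1}, the functions $\rho_n$ and $G_n$ are bounded in $H^k$, uniformly in $n$ and $t$. Then $\d_xu_n=G_n+\cL_n\rho_n$ is bounded in $H^{k-2}$, while $u_n$ is bounded by the maximum principle. The equations give bounds on the time derivatives. A diagonal subsequence therefore converges in every $C^k(\T)$, locally uniformly in time. Since
\[
\|(\cL-\cL_n)g\|_\infty\le\|g''\|_\infty\int z^2(\psi-\psi_n)\,dz\to0,
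\]
the limit is a global smooth solution of \eqref{e1}--\eqref{e2}. It satisfies $\rho_*\le\rho\le\rho^*$, and is bounded in every $C^k(\T)$ uniformly in time.

\emph{Uniqueness.} Let $(\rho,u)$ and $(\rho^\sharp,u^\sharp)$ be smooth solutions on $[0,T]$ with the same data. Both densities are at least some $c>0$. The differences $\varrho=\rho-\rho^\sharp$, $w=u-u^\sharp$ and $\varphi=F-F^\sharp$ satisfy
\[
\d_t\varrho+\d_x(u\varrho)=-\d_x(\rho^\sharp w),\qquad \d_t\varphi+u\d_x\varphi=-wF^\sharp_x,\qquad w_x=\cL\varrho+\rho\varphi+F^\sharp\varrho .
\]
Conservation of momentum gives $\int\rho^\sharp w=-\int\varrho u$. Let $Z=\|\varrho\|_2^2+\|\varphi\|_2^2$. The symbol $A$ of $\cL$ obeys $A(\xi)\le C\xi^2$, hence $A(\xi)^2/\xi^2\le CA(\xi)$. It follows that $\|w\|_2^2\le C(Z+\cE(\varrho))$. In addition, since $|\delta_z\rho^\sharp|\le C|z|$,
\[
\cE(\rho^\sharp\varrho,\varrho)\ge c\,\cE(\varrho)-C\|\varrho\|_2\,\cE(\varrho)^{1/2}.
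\]
The $L^2$ estimates for $\varrho$ and $\varphi$ now give
\[
Z'\le-2c\,\cE(\varrho)+CZ+C\big(Z\,\cE(\varrho)\big)^{1/2}\le CZ.
\]
Thus $Z=0$, and then $w=0$.

\emph{Flocking.} Lemma~\ref{symbol}(i) holds for $\psi$, because $\psi\ge\psi_1$. The constant $\bar u$ minimizes $\int\rho(u-a)^2dx$ over $a\in\R$. Therefore
\[
\frac d{dt}\int_\T\rho(u-\bar u)^2dx=-\iint\psi(z)\rho(x)\rho(x+z)(\delta_zu)^2dx\,dz\le-\frac{2\lambda\rho_*^2}{\rho^*}\int_\T\rho(u-\bar u)^2dx .
\]
So $\|u-\bar u\|_2\le Ce^{-2\kappa t}$, with $\kappa=\lambda\rho_*^2/(2\rho^*)$. Interpolation with the uniform bound in $H^{2k}$ gives $\|u-\bar u\|_{H^k}\le C_ke^{-\kappa t}$ for every $k$. Finally, the time derivative of $\rho(t,x+\bar ut)$ is a translate of $-\d_x(\rho(u-\bar u))$, which is $O(e^{-\kappa t})$ in every $C^k$. Hence $\rho(t,\cdot+\bar ut)$ converges to a smooth limit $\rho_\infty$ at that rate. This proves \eqref{flock}.\qed

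\subsubsection*{The proof of Theorem~\ref{integrable}}

The function $e=(u_x+\psi*\rho)/\rho=F+\|\psi\|_1$ is constant along the trajectories, and
\[
D_t\rho=\rho\,(\psi*\rho)-e\rho^2 .
\]
On a trajectory with $e<0$, we have $D_t\rho\ge|e|\rho^2$, so the solution blows up. On a trajectory with $e=0$, a lower bound $\rho\ge\rho_*$ would give $D_t\log\rho\ge\|\psi\|_1\rho_*$, so $\rho$ could not stay bounded.

Assume now that $\min e>0$, and choose $N$ with $\|\psi_N\|_1+\min F>0$. Then \eqref{atmax} gives a uniform upper bound on $\rho$, so the solution is global. The lower bound in Proposition~\ref{bounds} holds with the same proof.

Suppose that $\rho$ is bounded in $C^{k-1}$ uniformly in time, for some $k\ge1$, and let $f=\rho^{(k)}$. The derivatives of $e$ up to order $k$ are then bounded, since $\d_xe=\rho F_1$ and $\d_xF_j=\rho F_{j+1}$. Inserting $u_x=e\rho-\psi*\rho$ into \eqref{fk}, we get
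\[
D_tf=-(k+1)u_xf-e\rho f+\rho\,(\psi*f)+O(1).
\]
Thus $w=f/\rho^{k+1}$ solves
\[
D_tw=-e\rho\,w+\rho^{-k}(\psi*f)+O(1).
\]
We approximate $\psi$ in $L^1(\T)$ by a smooth function and move the $k$ derivatives onto that function. This gives $\|\psi*f\|_\infty\le\eps\|w\|_\infty+C_\eps$ for every $\eps>0$. As $e\rho\ge\rho_*\min e>0$, taking $\eps$ small shows that $w$ is bounded uniformly in time. By induction, $\rho$ and $u$ are uniformly bounded in every $C^k$. The proofs of uniqueness and flocking given above apply without change.\qed

\subsubsection*{The proof of Theorem~\ref{signed}}

We approximate $\psi$ by $\psi_n^+-\psi^-$. Let $\cL$ and $\cE$ refer to $\psi_n^+$, and let $\cL^-$ be the operator with the kernel $\psi^-$. The derivation of \eqref{G} does not use the sign of the kernel, so $F=(u_x-\cL\rho+\cL^-\rho)/\rho$ and the functions $F_j$ are still transported. We keep the notation $G=u_x-\cL\rho$, so that now $G=F\rho-\cL^-\rho$, and \eqref{rho} holds.

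The operator $\cL^-$ commutes with $\d_x$, and has norm at most $2\|\psi^-\|_1$ on every $L^p$. In view of \eqref{GN}, the bounds \eqref{G0} and \eqref{G1} remain true, with $\Lambda$ increased by $2\|\psi^-\|_1$. The upper bound on $\rho$, and with it the global existence of the approximations, follows as before. At a minimum point of $\rho$, we have $\d_t\rho\ge-\Lambda\rho^*\rho$. The maximum principle for $u$ is replaced by
\[
\frac d{dt}\|u\|_\infty\le2\rho^*\|\psi^-\|_1\|u\|_\infty .
\]
Hence $1/\rho$ and $u$ are bounded on every finite time interval, uniformly in $n$.

The proofs of Propositions~\ref{BV}, \ref{cont} and \ref{energy} use only \eqref{e1}, the relation $u_x=\cL\rho+G$, the bounds \eqref{G0}--\eqref{G1}, and the bounds on $\rho$, $1/\rho$ and $u$. These propositions therefore hold on each interval $[0,T]$, with constants and thresholds for $n$ that depend on $T$. We pass to the limit as before, with a diagonal argument in $T$ as well. In the proof of uniqueness, where $\cL$ now refers to $\psi^+$, the formula for $w_x$ acquires the term $-\cL^-\varrho$. Its $L^2$ norm is at most $C\|\varrho\|_2$, so that proof is unchanged.\qed

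\end{document}
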